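\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pm}{\mathtt{P}}

\begin{document}

\title{A short proof of the backbone decomposition\\ of multitype superprocesses.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fekete, Palau, Pardo and P\'erez showed that a supercritical multitype superprocess has the law of a branching diffusion dressed with copies of the process conditioned on extinction. We give a short proof of their theorem. Branching and immigration are read from one Poisson process, and a telescoping sum along one line of descent yields all the finite-dimensional distributions at once. Neither the Markov property of the dressed backbone nor an intertwining argument is needed.
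\end{abstract}

\section{Introduction and main results.}

A supercritical branching population splits into the individuals whose progeny never dies out and the rest. For superprocesses with quadratic branching, Evans and O'Connell \cite{EO} turned this into an identity in law. The process is the sum of a copy of itself conditioned on extinction and of mass that immigrates along a branching particle system, the \emph{backbone}. Engl\"ander and Pinsky \cite{EP} allowed spatially dependent coefficients. Duquesne and Winkel \cite{DW} treated general branching mechanisms without motion, where three kinds of immigration appear, and Berestycki et al.\ \cite{BKM} gave the pathwise version for superprocesses. Spatially dependent mechanisms were then studied in \cite{KPR,EKW,CRY}, and non-local ones in \cite{MP}. The multitype theorem, which is our subject, is due to Fekete, Palau, Pardo and P\'erez \cite{FPPP}.

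The proof in \cite{FPPP} follows that of \cite{BKM}, itself guided by \cite{EO}, and has two halves. The first finds the joint law of the mass and the backbone at one time. Campbell's formula averages out the Poissonian immigration, and conditioning on the first branching time gives an integral system. This is rewritten by a Feynman--Kac identity and a multinomial expansion, and a uniqueness theorem is proved for it. The second half passes from one time to the whole process. It starts from the Markov property of the pair and transfers it to the mass alone, through the conditional law of the backbone given the mass, in the manner of Rogers and Pitman \cite{RP}.

Other routes are known for one type. Fekete et al.\ \cite{FFK1,FFK2} mark the jumps of a stochastic differential equation with Poisson variables and study the resulting coupled system. For processes without motion, Foucart and H\'enard \cite{FH} construct the pair from its generator, intertwine it with the original process, and apply the theorem of \cite{RP}.

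In this paper we compute the finite-dimensional distributions of the mass directly, so that the second half disappears. The first half is reduced to two short steps. All that happens to a backbone particle is encoded in one Poisson process, whose intensity is tied to the branching mechanism by an identity that is linear in the mechanism. It is therefore enough to check that identity on three elementary functions (Lemma \ref{lem:algebra}). We then slide the root of the tree along a single trajectory and add up the jumps of its weight (Lemma \ref{lem:tree}). This gives the required equation in its final form. The only uniqueness we use is that of the equation defining the superprocess.

Some ingredients are borrowed. The substitution \eqref{u}, followed by an appeal to that uniqueness, is used at a single time in \cite{EO,BKM,FPPP}. For one type and no motion, a common jump measure for branching and immigration, and the corresponding case of Lemma \ref{lem:algebra}, appear in Section 3 of \cite{FH}. What we add is the telescoping argument and its use at several times simultaneously. We use no result of \cite{FPPP}. From the literature we take only the general existence theorems of \cite{Li}, which are needed to state the result, and basic facts on Poisson processes.

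\subsection{Multitype superprocesses.}

We keep the setting of \cite{FPPP}. Let $S=\{1,\dots,\ell\}$. Write $\mathcal M$ for the set of $\ell$-tuples of finite measures on $\R^d$, with the weak topology, and $\mathcal B^+$ for the set of $\ell$-tuples $\bs f=(f^{(i)})_{i\in S}$ of bounded non-negative Borel functions on $\R^d$. Put $\la\bs f,\bs\mu\ra=\sum_i\int f^{(i)}\ud\mu_i$. For vectors, $[\bs a,\bs b]$ is the scalar product, $\bs a\cdot\bs b$ is the coordinatewise product, and $\bs a^{\bs j}=\prod_k a_k^{j_k}$ for $\bs j\in\mathbb Z_+^\ell$. The canonical basis is $(\bs e_i)$ and $\bs 1=\sum_i\bs e_i$. Vectors are identified with constant functions, and exponentials of vectors are taken coordinatewise.

Type $i$ moves as a conservative diffusion on $\R^d$ with semigroup $\Pm^{(i)}$. The branching mechanism is
\begin{equation}\label{psi}
\psi(i,\bs\theta)=-\sum_{k\in S}B_{ki}\theta_k+\beta_i\theta_i^2+\int_{\R_+^\ell}\big(\ee^{-[\bs\theta,\bs y]}-1+\theta_iy_i\big)\Pi(i,\ud\bs y),\qquad \bs\theta\in\R_+^\ell,
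\end{equation}
where $B_{ii}\in\R$, $B_{ki}\ge0$ for $k\ne i$, $\beta_i\ge0$, and $\Pi(i,\cdot)$ is a measure on $\R_+^\ell\setminus\{\bs0\}$ that integrates $|\bs y|\wedge|\bs y|^2+\sum_{k\neq i}y_k$.

We recall the general existence theorem (\cite[Theorems 2.21 and 5.12]{Li}, on the space $\R^d\times S$). For $\bs f\in\mathcal B^+$, the system
\begin{equation}\label{V}
V^{(i)}_t\bs f=\Pm^{(i)}_tf^{(i)}-\int_0^t\Pm^{(i)}_s\big[\psi(i,\bs V_{t-s}\bs f)\big]\ud s,\qquad i\in S,
\end{equation}
has a unique non-negative locally bounded solution, and there is a right-continuous strong Markov process $\bs X$ on $\mathcal M$ with
\[
\EE_{\bs\mu}\big[\ee^{-\la\bs f,\bs X_t\ra}\big]=\ee^{-\la\bs V_t\bs f,\bs\mu\ra}.
\]
This is the $(\bs\Pm,\bs\psi)$-superprocess. Uniqueness in \eqref{V} holds on each bounded time interval, since $\bs\psi$ is Lipschitz on bounded sets. If $\bs f$ is constant, then $\bs V_t\bs f$ is constant in space and solves $\dot v_i=-\psi(i,\bs v)$, because the solution for the trivial motion also solves \eqref{V}.

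Let $\mathcal E=\{\bs X_t=\bs 0\text{ for some }t>0\}$ and $w_i=-\log\PP_{\bs e_i\delta_x}(\mathcal E)$. We shall see that $w_i$ does not depend on $x$. As in \cite{FPPP}, the standing assumption is
\begin{equation}\label{ass}
0<w_i<\infty,\qquad i\in S.
\end{equation}
The irreducibility condition imposed there will not be needed.

\subsection{The superprocess conditioned on extinction.}

Set $\PP^\dag_{\bs\mu}=\PP_{\bs\mu}(\,\cdot\mid\mathcal E)$ and $\psi^\dag(i,\bs\theta)=\psi(i,\bs w+\bs\theta)$. The next statement is standard (compare \cite[Lemma 2]{BKM}). All proofs are given in Section \ref{proofs}.

\begin{proposition}\label{prop:dag}
We have $\bs\psi(\bs w)=\bs0$, and $\bs\psi^\dag$ is again of the form \eqref{psi}. Under $\PP^\dag_{\bs\mu}$, the process $\bs X$ is a $(\bs\Pm,\bs\psi^\dag)$-superprocess, with cumulant semigroup $\bs V^\dag_t\bs f=\bs V_t(\bs f+\bs w)-\bs w$.
\end{proposition}

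\subsection{Dynkin--Kuznetsov measure.}

Let $\mathcal X$ be the space of right-continuous paths $\omega:(0,\infty)\to\mathcal M$ that stay at $\bs0$ once they reach it. We regard $\PP^\dag_{\bs\mu}$ as a law on $\mathcal X$. The excursion measures of Dynkin and Kuznetsov \cite{DK} enter the decomposition with a factor $\beta_i$, so they are needed only when $\beta_i>0$.

\begin{proposition}\label{prop:N}
If $\beta_i>0$, there is a kernel $(\NN^\dag_{x\bs e_i},x\in\R^d)$ of $\sigma$-finite measures on $\mathcal X$, not charging the null path, under which $\omega$ is Markov with the transition probabilities of $\PP^\dag$ and
\[
\NN^\dag_{x\bs e_i}\big(1-\ee^{-\la\bs f,\omega_t\ra}\big)=V_t^{\dag,(i)}\bs f(x),\qquad t>0,\ \bs f\in\mathcal B^+.
\]
\end{proposition}

\subsection{Prolific individuals.}

Let $\pi_{\bs y}(\bs j)=\ee^{-[\bs w,\bs y]}\prod_k(w_ky_k)^{j_k}/j_k!$ be the law of independent Poisson variables with means $w_ky_k$. For $\bs j\in\mathbb Z_+^\ell\setminus\{\bs0\}$, define a measure $\rho^{(i)}_{\bs j}$ on $\R_+^\ell$ by
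\begin{equation}\label{rho}
w_i\,\rho^{(i)}_{\bs j}(\ud\bs y)=\Big(\sum_{k\ne i}B_{ki}w_k\Ind{\bs j=\bs e_k}+\beta_iw_i^2\Ind{\bs j=2\bs e_i}\Big)\delta_{\bs0}(\ud\bs y)+\pi_{\bs y}(\bs j)\Pi(i,\ud\bs y).
\end{equation}
In particular $\rho^{(i)}_{\bs e_i}(\ud\bs y)=y_i\ee^{-[\bs w,\bs y]}\Pi(i,\ud\bs y)$. The remaining measures have total mass
\[
q_i:=\frac{\partial\psi}{\partial\theta_i}(i,\bs w).
\]
Indeed, the sum of the masses in \eqref{rho} over $\bs j\ne\bs0,\bs e_i$ is
\[
\sum_{k\ne i}B_{ki}w_k+\beta_iw_i^2+\int\big(1-\ee^{-[\bs w,\bs y]}-w_iy_i\ee^{-[\bs w,\bs y]}\big)\Pi(i,\ud\bs y)=w_iq_i-\psi(i,\bs w)=w_iq_i.
\]
We may thus write
\[
\rho^{(i)}_{\bs j}=q_i\,p^{(i)}_{\bs j}\,\eta^{(i)}_{\bs j},\qquad \bs j\ne\bs0,\bs e_i,
\]
where $p^{(i)}$ is a probability on these $\bs j$ and each $\eta^{(i)}_{\bs j}$ is a probability on $\R_+^\ell$. These are exactly the $q_i$, $p^{(i)}_{\bs j}$ and $\eta^{(i)}_{\bs j}$ of \cite{FPPP}.

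The backbone $\bs Z$ is the following branching diffusion. A particle of type $i$ moves according to $\Pm^{(i)}$ and dies at rate $q_i$. With probability $p^{(i)}_{\bs j}$ it leaves, where it dies, $j_k$ children of type $k$ for each $k$. The offspring means are finite, since $[\bs w,\bs y]-w_iy_i\ee^{-[\bs w,\bs y]}$ is $\Pi(i,\cdot)$-integrable, so $\bs Z$ does not explode.

\subsection{The backbone decomposition.}

\begin{defi}\label{def}
Let $\bs\mu\in\mathcal M$, and start $\bs Z$ from a finite configuration of particles $\bs\nu$. Given $\bs Z$, paths $\omega\in\mathcal X$ are grafted on its particles, independently, in three ways. For a particle of type $i$ whose current position is $x$, these are:
\begin{itemize}
\item[i)] \textbf{Continuous immigration}, Poissonian with rate $2\beta_i\,\ud s\,\NN^\dag_{x\bs e_i}(\ud\omega)$.
\item[ii)] \textbf{Discontinuous immigration}, Poissonian with rate $\ud s\int y_i\ee^{-[\bs w,\bs y]}\Pi(i,\ud\bs y)\,\PP^\dag_{\bs y\delta_x}(\ud\omega)$.
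\item[iii)] \textbf{Branch point immigration}: when the particle dies with offspring $\bs j$, one path with law $\int\eta^{(i)}_{\bs j}(\ud\bs y)\,\PP^\dag_{\bs y\delta_x}(\ud\omega)$.
\end{itemize}
Let $\widetilde{\bs X}$ be an independent process with law $\PP^\dag_{\bs\mu}$. Summing over the grafted paths $\omega$ and their grafting times $s$, put
\[
\bs\Lambda_t=\widetilde{\bs X}_t+\sum_{(s,\omega):\,s<t}\omega_{t-s}.
\]
The law of $(\bs\Lambda,\bs Z)$ is denoted by $\widehat\PP_{(\bs\mu,\bs\nu)}$. We write $\widehat\PP_{\bs\mu}$ when the $\nu_i$ are independent Poisson random measures with intensities $w_i\mu_i$.
\end{defi}

This is the construction of \cite{FPPP}.\footnote{In item iii) of the arXiv version of \cite{FPPP} the dagger is omitted, but the surrounding text and the proof there use $\PP^\dag$. Counting a path grafted exactly at time $t$, as is done there, changes $\bs\Lambda_t$ only on a null event.} As there, the law of a process means its finite-dimensional distributions. The following statements contain Theorems 1 and 2 of that paper.

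\begin{theorem}\label{thm1}
For $\bs f,\bs h\in\mathcal B^+$ and $t\ge0$,
\begin{equation}\label{joint}
\widehat\EE_{(\bs\mu,\bs\nu)}\big[\ee^{-\la\bs f,\bs\Lambda_t\ra-\la\bs h,\bs Z_t\ra}\big]=\ee^{-\la\bs V^\dag_t\bs f,\bs\mu\ra-\la\bs U_t,\bs\nu\ra},
\end{equation}
where $\ee^{-\bs U}$ is the unique $[0,1]^\ell$-valued solution of
\begin{equation}\label{U}
\ee^{-U^{(i)}_t}=\Pm^{(i)}_t\ee^{-h^{(i)}}+\frac1{w_i}\int_0^t\Pm^{(i)}_s\Big[\psi^\dag\big(i,\bs V^\dag_{t-s}\bs f-\bs w\cdot\ee^{-\bs U_{t-s}}\big)-\psi^\dag\big(i,\bs V^\dag_{t-s}\bs f\big)\Big]\ud s,\quad i\in S.
\end{equation}
Moreover, $\bs\Lambda_t$ has finite mass almost surely.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\bs\mu\in\mathcal M$. Under $\widehat\PP_{\bs\mu}$, the process $\bs\Lambda$ is Markov, with the law of $\bs X$ under $\PP_{\bs\mu}$. Furthermore, given $(\bs\Lambda_s,s\le t)$, the configuration $\bs Z_t$ is Poisson with intensity $\bs w\cdot\bs\Lambda_t$.
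\end{theorem}

Constant motions give the decomposition of multitype continuous-state branching processes.

\section{Proofs}\label{proofs}

We begin with the two propositions, which ensure that Definition \ref{def} makes sense.

\begin{proof}[Proof of Proposition \ref{prop:dag}]
We have $\PP_{\bs\mu}(\bs X_t=\bs0)=\lim_{c\to\infty}\ee^{-\la\bs V_t(c\bs1),\bs\mu\ra}$, and $\bs V_t(c\bs1)$ is constant in space. Since $\bs0$ is a trap, letting $t\to\infty$ shows that $w_i$ does not depend on $x$ and that $\PP_{\bs\mu}(\mathcal E)=\ee^{-\la\bs w,\bs\mu\ra}$. By the Markov property,
\[
\PP_{\bs\mu}(\mathcal E\mid\bs X_s,s\le t)=\ee^{-\la\bs w,\bs X_t\ra}.
\]
Taking expectations gives $\bs V_t\bs w=\bs w$, and then $\bs\psi(\bs w)=\bs0$ by \eqref{V}. The same formula shows that $\PP^\dag_{\bs\mu}$ is the Doob transform of $\PP_{\bs\mu}$ with density $\ee^{\la\bs w,\bs\mu\ra-\la\bs w,\bs X_t\ra}$ up to time $t$. It is therefore Markov, with cumulant semigroup $\bs V_t(\bs f+\bs w)-\bs w$, and this function solves \eqref{V} with $\bs\psi^\dag$ in place of $\bs\psi$. Finally, $\psi^\dag(i,\bs\theta)=\psi(i,\bs w+\bs\theta)-\psi(i,\bs w)$ is obtained from \eqref{psi} on replacing $B_{ii}$ by $-q_i$ and $\Pi(i,\ud\bs y)$ by $\ee^{-[\bs w,\bs y]}\Pi(i,\ud\bs y)$.
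\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
The cumulant semigroup of a superprocess has a representation by kernels,
\[
V^{\dag,(i)}_t\bs f(x)=\la\bs f,\bs\kappa^{i,x}_t\ra+\int_{\mathcal M\setminus\{\bs0\}}\big(1-\ee^{-\la\bs f,\bs m\ra}\big)L^{i,x}_t(\ud\bs m).
\]
If $\bs\kappa^{i,x}_t=\bs0$ for all $t>0$, then $(L^{i,x}_t)_{t>0}$ is the entrance law of a measure on $\mathcal X$ with the required properties. For these facts see \cite[Theorem 1.36, Proposition 2.8 and Theorem A.40]{Li}. It is thus enough to show that $V^{\dag,(i)}_t(c\bs1)=o(c)$ as $c\to\infty$, for each $t>0$.

Put $\bs v(s)=\bs V^\dag_s(c\bs1)$. As $\ee^{-z}-1\ge-z$, there is $C>0$ such that
\[
\dot v_k=-\psi^\dag(k,\bs v)\le C[\bs1,\bs v]-\beta_kv_k^2,\qquad k\in S.
\]
Hence $[\bs1,\bs v(s)]\le\ell c\,\ee^{\ell Cs}$, and on $[0,t]$ we have $\dot v_i\le C'c-\beta_iv_i^2$ with $C'$ independent of $c$. The function $s\mapsto\sqrt{C'c/\beta_i}+1/(\beta_is)$ satisfies the reverse inequality and is infinite at $0+$. It therefore dominates $v_i$, and $v_i(t)=O(\sqrt c)$.
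\end{proof}

We turn to the theorems, and first restate the construction. Define a measure on pairs $(\bs j,\omega)$, with $\bs j\ne\bs0$, by
\[
K_{i,x}(\{\bs j\}\times\ud\omega)=\int\rho^{(i)}_{\bs j}(\ud\bs y)\,\PP^\dag_{\bs y\delta_x}(\ud\omega)+2\beta_i\Ind{\bs j=\bs e_i}\NN^\dag_{x\bs e_i}(\ud\omega).
\]
Definition \ref{def} then amounts to a single rule.
\begin{quote}
A particle of type $i$ at $x$ meets Poisson points $(s,\bs j,\omega)$ at rate $\ud s\,K_{i,x}(\ud\bs j,\ud\omega)$. At each point $\omega$ is grafted. If $\bs j=\bs e_i$ the particle carries on. Otherwise it dies and leaves offspring $\bs j$.
\end{quote}
Indeed, the points with $\bs j=\bs e_i$ are the superposition of i) and ii). The other points, which we call \emph{deaths}, are independent of these and arrive at the constant rate $q_i$, with the offspring law $p^{(i)}$ and the path law of iii).

Fix times $0=t_0<t_1<\dots<t_n=T$ and functions $\bs f_1,\dots,\bs f_n,\bs h\in\mathcal B^+$. A path $\omega$ grafted at time $s$ contributes
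\[
F_s(\omega)=\sum_{m:\,t_m>s}\la\bs f_m,\omega_{t_m-s}\ra
\]
to $\sum_m\la\bs f_m,\bs\Lambda_{t_m}\ra$. Define bounded functions $\bs\lambda_s$, $0\le s\le T$, backwards in time by
\begin{equation}\label{lambda}
\bs\lambda_T=\bs0,\qquad\bs\lambda_s=\bs V^\dag_{t_m-s}(\bs f_m+\bs\lambda_{t_m})\quad\text{for }t_{m-1}\le s<t_m.
\end{equation}
The Markov property under $\PP^\dag$ and under $\NN^\dag$ gives
\begin{equation}\label{cost}
\EE^\dag_{\bs\mu}\big[\ee^{-F_s}\big]=\ee^{-\la\bs\lambda_s,\bs\mu\ra},\qquad\NN^\dag_{x\bs e_i}\big(1-\ee^{-F_s}\big)=\lambda^{(i)}_s(x).
\end{equation}
In particular, for some constant $C$ and all $s,x,i$,
\begin{equation}\label{bound}
\int\big(1-\ee^{-F_s(\omega)}\Ind{\bs j=\bs e_i}\big)\ud K_{i,x}=q_i+2\beta_i\lambda^{(i)}_s(x)+\int\big(1-\ee^{-[\bs\lambda_s(x),\bs y]}\big)\rho^{(i)}_{\bs e_i}(\ud\bs y)\le C.
\end{equation}

\begin{lemma}\label{lem:algebra}
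For $\bs a\in[0,1]^\ell$ and $\bs\lambda=\bs\lambda_s(x)$,
\[
w_i\int\big(\ee^{-F_s(\omega)}\bs a^{\bs j}-a_i\big)K_{i,x}(\ud\bs j,\ud\omega)=\psi(i,\bs w+\bs\lambda-\bs w\cdot\bs a)-\psi(i,\bs w+\bs\lambda).
\]
\end{lemma}

\begin{proof}
The integral converges absolutely by \eqref{bound}. By \eqref{cost}, the left-hand side is
\begin{equation}\label{lhs}
\sum_{\bs j\ne\bs0}\int\big(\ee^{-[\bs\lambda,\bs y]}\bs a^{\bs j}-a_i\big)w_i\rho^{(i)}_{\bs j}(\ud\bs y)-2\beta_iw_i\lambda_ia_i.
\end{equation}
Since $\psi(i,\bs w)=0$, the right-hand side is the value at $\varphi=\psi(i,\cdot)$ of the linear functional
\[
D(\varphi)=\varphi(\bs w+\bs\lambda-\bs w\cdot\bs a)-\varphi(\bs w+\bs\lambda)+a_i\varphi(\bs w).
\]
On the three kinds of function of $\bs\theta$ that make up \eqref{psi},
\begin{align*}
D(-\theta_k)&=w_k(a_k-a_i),\\
D(\theta_i^2)&=w_i^2(a_i^2-a_i)-2w_i\lambda_ia_i,\\
D\big(\ee^{-[\bs\theta,\bs y]}-1\big)&=\sum_{\bs j\ne\bs0}\pi_{\bs y}(\bs j)\big(\ee^{-[\bs\lambda,\bs y]}\bs a^{\bs j}-a_i\big).
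\end{align*}
The last line is the generating function $\sum_{\bs j}\pi_{\bs y}(\bs j)\bs a^{\bs j}=\ee^{-[\bs w-\bs w\cdot\bs a,\bs y]}$. The first shows that $D(\theta_i)=0$, so neither $B_{ii}$ nor the compensator $\theta_iy_i$ contributes. Multiply the three lines by $B_{ki}$, $\beta_i$ and $\Pi(i,\ud\bs y)$ and add. By \eqref{rho}, the result is \eqref{lhs}.
\end{proof}

A \emph{dressed tree} consists of one particle, its descendants, and all the paths grafted on them. If it starts at a time $r\le T$, its \emph{weight} is
\[
\exp\Big\{-\sum_{(s,\omega)}F_s(\omega)-\la\bs h,\bs Z_T\ra\Big\}\in[0,1],
\]
where the sum and $\bs Z_T$ refer to that tree only. Let $g^{(i)}_r(x)$ be the mean weight of a dressed tree started at time $r$ from a particle of type $i$ at $x$. It is Borel in $(r,x)$, because the construction uses only kernels, and $\bs g_T=\ee^{-\bs h}$. Put
\begin{equation}\label{u}
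\bs u_r=\bs\lambda_r+\bs w\cdot(\bs1-\bs g_r),
\end{equation}
which is bounded and non-negative.

We shall use the Mecke formula \cite[Theorem 4.1]{LP}. If $N$ is a Poisson process whose intensity $\gamma$ is a countable sum of finite measures, then $\EE\sum_{z\in N}H(z,N)=\int\EE H(z,N+\delta_z)\gamma(\ud z)$ for $H\ge0$, and hence for integrable $H$.

\begin{lemma}\label{lem:tree}
For $0\le r\le t\le T$ and $i\in S$,
\begin{equation}\label{g}
w_ig^{(i)}_r=w_i\Pm^{(i)}_{t-r}g^{(i)}_t+\int_r^t\Pm^{(i)}_{s-r}\big[\psi(i,\bs u_s)-\psi(i,\bs w+\bs\lambda_s)\big]\ud s.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\xi_s,r\le s\le T)$ be a diffusion of type $i$ with $\xi_r=x$. Given $\xi$, let $N$ be a Poisson process of points $(s,\bs j,\omega)$ with intensity $\ud s\,K_{i,\xi_s}(\ud\bs j,\ud\omega)$ on the whole of $(r,T]$. We do not stop it at the first death. Mark each death $(s,\bs j,\omega)$ with independent dressed trees started at time $s$ from $\xi_s$, with $j_k$ roots of type $k$.

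For each $s\in[r,T]$, follow $\xi$ and $N$ from time $s$ up to the first death strictly after $s$, if there is one, and continue with the trees that mark it. By the Markov property of $\xi$, this produces, up to time $T$, a dressed tree started at time $s$ from $\xi_s$. Its weight $W_s$ therefore satisfies
\begin{equation}\label{W}
\EE[W_s\mid\xi_s]=g^{(i)}_s(\xi_s).
\end{equation}
When the starting time moves backwards across a point $(s,\bs j,\omega)$ of $N$, the weight changes from $W_s$ to
\[
W_{s-}=\ee^{-F_s(\omega)}\times\begin{cases}W_s&\text{if }\bs j=\bs e_i,\\ \text{the product of the weights of the marks}&\text{if }\bs j\ne\bs e_i.\end{cases}
\]
It changes in no other way. Indeed, by \eqref{bound} there are finitely many deaths and $\sum_NF_s(\omega)<\infty$ almost surely, and between deaths $W_s$ is a constant multiple of $\exp\{-\sum_{s'>s}F_{s'}(\omega')\}$. Hence
\[
W_r-W_t=\sum_{(s,\bs j,\omega)\in N,\ s\le t}(W_{s-}-W_s).
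\]
Each term is at most $1-\ee^{-F_s(\omega)}\Ind{\bs j=\bs e_i}$ in absolute value, so the sum is integrable by \eqref{bound}.

Given $\xi$, the variable $W_s$ depends only on the marked points strictly after $s$, and the product of the weights of the marks of a death has mean $\bs g_s(\xi_s)^{\bs j}$. The Mecke formula, applied given $\xi$, yields
\[
\EE[W_r-W_t]=\EE\int_r^t\ud s\int\Big(\ee^{-F_s(\omega)}\big(W_s\Ind{\bs j=\bs e_i}+\bs g_s(\xi_s)^{\bs j}\Ind{\bs j\ne\bs e_i}\big)-W_s\Big)K_{i,\xi_s}(\ud\bs j,\ud\omega).
\]
The inner integral is affine in $W_s$, with coefficients that are bounded functions of $(s,\xi_s)$. By \eqref{W} we may thus replace $W$ by $g^{(i)}$ on both sides, which gives
\[
g^{(i)}_r(x)-\Pm^{(i)}_{t-r}g^{(i)}_t(x)=\EE\int_r^t\ud s\int\Big(\ee^{-F_s(\omega)}\bs g_s(\xi_s)^{\bs j}-g^{(i)}_s(\xi_s)\Big)K_{i,\xi_s}(\ud\bs j,\ud\omega).
\]
Lemma \ref{lem:algebra} with $\bs a=\bs g_s(\xi_s)$ turns this into \eqref{g}.
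\end{proof}

The process $\widetilde{\bs X}$ and the trees issued from the initial particles are independent. So, by \eqref{cost},
\begin{equation}\label{product}
\widehat\EE_{(\bs\mu,\bs\nu)}\Big[\ee^{-\sum_m\la\bs f_m,\bs\Lambda_{t_m}\ra-\la\bs h,\bs Z_T\ra}\Big]=\ee^{-\la\bs\lambda_0,\bs\mu\ra}\prod_{(x,i)\in\bs\nu}g^{(i)}_0(x).
\end{equation}
Both theorems now follow from \eqref{g} and \eqref{product}.

\begin{proof}[Proof of Theorem \ref{thm1}]
The case $t=0$ is trivial. Otherwise take $n=1$, $T=t$ and $\bs f_1=\bs f$, so that $\bs\lambda_r=\bs V^\dag_{t-r}\bs f$ for $r<t$. By time homogeneity, $\bs g_r$ depends only on $t-r$, and we call it $\ee^{-\bs U_{t-r}}$. Then \eqref{product} is \eqref{joint}, and \eqref{g} with $r=0$ is \eqref{U}.

For any $[0,1]^\ell$-valued solution of \eqref{U}, subtract $w_i$ times \eqref{U} from the equation \eqref{V} for $\bs V_t(\bs f+\bs w)=\bs w+\bs V^\dag_t\bs f$. This shows that $\bs V^\dag_t\bs f+\bs w\cdot(\bs1-\ee^{-\bs U_t})$ is a non-negative locally bounded solution of \eqref{V} with initial value $\bs f+\bs w\cdot(\bs1-\ee^{-\bs h})$. The solution is therefore unique, and is given by
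\[
\bs w\cdot\ee^{-\bs U_t}=\bs V_t(\bs f+\bs w)-\bs V_t\big(\bs f+\bs w\cdot(\bs1-\ee^{-\bs h})\big).
\]
With $\bs h=\bs0$ and $\bs f=\varepsilon\bs1\downarrow\bs0$, this tends to $\bs V_t\bs w-\bs V_t\bs0=\bs w$. Thus \eqref{joint} tends to $1$, and $\bs\Lambda_t$ is finite almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $t_{m-1}\le r<t_m$. By \eqref{lambda} and Proposition \ref{prop:dag},
\[
w_i+\lambda^{(i)}_r=\Pm^{(i)}_{t_m-r}\big(w_i+f^{(i)}_m+\lambda^{(i)}_{t_m}\big)-\int_r^{t_m}\Pm^{(i)}_{s-r}\big[\psi(i,\bs w+\bs\lambda_s)\big]\ud s.
\]
Subtracting \eqref{g}, with $t=t_m$, leaves
\[
u^{(i)}_r=\Pm^{(i)}_{t_m-r}\big(f^{(i)}_m+u^{(i)}_{t_m}\big)-\int_r^{t_m}\Pm^{(i)}_{s-r}\big[\psi(i,\bs u_s)\big]\ud s.
\]
This is \eqref{V} in the time variable $t_m-r$. By uniqueness,
\[
\bs u_{t_{m-1}}=\bs V_{t_m-t_{m-1}}(\bs f_m+\bs u_{t_m}),\quad1\le m\le n,\qquad\text{and}\qquad\bs u_T=\bs w\cdot(\bs1-\ee^{-\bs h}).
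\]
By the Markov property of $\bs X$, this recursion says that
\[
\ee^{-\la\bs u_0,\bs\mu\ra}=\EE_{\bs\mu}\Big[\ee^{-\sum_m\la\bs f_m,\bs X_{t_m}\ra-\la\bs u_T,\bs X_T\ra}\Big].
\]
On the other hand, when $\bs\nu$ is Poisson with intensity $\bs w\cdot\bs\mu$, the product in \eqref{product} has mean $\ee^{-\la\bs w\cdot(\bs1-\bs g_0),\bs\mu\ra}$. So \eqref{product} also averages to $\ee^{-\la\bs u_0,\bs\mu\ra}$, and
\begin{equation}\label{final}
\widehat\EE_{\bs\mu}\Big[\ee^{-\sum_m\la\bs f_m,\bs\Lambda_{t_m}\ra-\la\bs h,\bs Z_T\ra}\Big]=\EE_{\bs\mu}\Big[\ee^{-\sum_m\la\bs f_m,\bs X_{t_m}\ra-\la\bs w\cdot(\bs1-\ee^{-\bs h}),\bs X_T\ra}\Big].
\end{equation}

Take $\bs h=\bs0$. Since $\bs\Lambda_0=\bs\mu$, the processes $\bs\Lambda$ and $\bs X$ have the same finite-dimensional distributions. In particular $\bs\Lambda$ is Markov, with the transition probabilities of $\bs X$. We may now write $\bs\Lambda$ for $\bs X$ on the right of \eqref{final}. As the $t_m$ and $\bs f_m$ are arbitrary,
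\[
\widehat\EE_{\bs\mu}\big[\ee^{-\la\bs h,\bs Z_T\ra}\,\big|\,\bs\Lambda_s,s\le T\big]=\ee^{-\la\bs w\cdot(\bs1-\ee^{-\bs h}),\bs\Lambda_T\ra},
\]
which is the last assertion.
\end{proof}

\end{document}
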